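\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf A solvability criterion and the Fujita problem for the porous medium equation with an arbitrary potential in the reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain necessary conditions and sufficient conditions, differing only by constants that depend on $N$, $m$ and $p$, for the local and global solvability of
$$
u_t=\Delta u^m+V(x)u^p,\qquad p>m>1,
$$
in $\real^N$. The potential $V\geq0$ is any measurable function, and the initial condition is any non-negative locally integrable function. Two-sided estimates of the life span and of the solution follow. The criterion for global existence depends on the exponents only through $p-m$, and it is the same as for the heat equation with reaction $Vu^{p-m+1}$. As a consequence we solve Fujita's problem for every potential, critical cases included. For $N\geq3$, non-trivial global solutions exist if and only if $(1+|x|)^{-N(p-m)}V$ has a bounded Newtonian potential.
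\end{abstract}

\section{Introduction}

This paper determines for which potentials $V$ and initial conditions $u_0$, and for how long, one can solve the Cauchy problem
\begin{equation}\label{eq1}
u_t=\Delta u^m+V(x)u^p\quad\hbox{in }\real^N\times(0,\infty),\qquad u(\cdot,0)=u_0.
\end{equation}
Our only standing assumptions are
\begin{equation}\label{range}
N\geq1,\qquad p>m\geq1,\qquad V\geq0\ \hbox{measurable},\qquad 0\leq u_0\in L^1_{\rm loc}(\real^N).
\end{equation}
The main interest lies in the degenerate case $m>1$. We set $\delta=p-m$ and $\lambda=N(m-1)+2$.

A potential can decide whether blow-up takes place. Iagar, Mu\~noz and S\'anchez \cite{IMS} constructed a global self-similar solution for the Hardy potential $V=|x|^\sigma$, $\max\{-2,-N\}<\sigma<0$, when $1\leq p<1-\sigma(m-1)/2$. They used it as a barrier to exclude blow-up for bounded potentials lying below $|x|^\sigma$, and this theory was developed further in \cite{IL1,ILS}. For $p>m$, no potential $V\not\equiv0$ stops large solutions. The question of which potentials prevent blow-up then takes the form given to it by Fujita \cite{Fu}: are there non-trivial global solutions, and how small must they be?

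For $m>1$ the answer is known for special classes of potentials. The Fujita exponent is $m+2/N$ if $V\equiv1$ \cite{S4}. It is $m+(2+\sigma)/N$ if $V$ behaves like $|x|^\sigma$ with $\sigma>\max\{-2,-N\}$ \cite{Qi,Su,IL1}. Compactly supported potentials are treated in \cite{FdPV,Li}. For power-like potentials, the admissible behavior of $u_0$ at infinity is studied in \cite{AdB,Su,IL2,BM}. For $V\equiv1$, Ishige, Miyake and Sato \cite{IMiS} gave necessary conditions and sufficient conditions on initial traces and identified the optimal singularities. These results rely on $V$ being comparable to a model potential. We know of no earlier necessary and sufficient condition that covers general potentials when $m>1$.

More is known for linear diffusion. Besides the study of the Fujita problem with weights by Pinsky \cite{Pi} and the work on singular potentials in \cite{BG,CM}, there are general solvability criteria for semilinear equations, due to Baras and Pierre \cite{BP}, Brezis and Cabr\'e \cite{BrC}, and Kalton and Verbitsky \cite{KV}. They all use the linearity of the diffusion, through duality or a representation formula. We prove a criterion of the same generality for the porous medium equation.

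\medskip

\noindent\textbf{Main results.} We work with the \emph{minimal solution}, as in \cite{GV}. Put
$$
V_n=\min\{V,n\}\one_{B(0,n)},\qquad u_{0,n}=\min\{u_0,n\}\one_{B(0,n)},\qquad g_n(z)=\min\{z,n\}^p,
$$
and let $u_n$ solve $\partial_tu_n=\Delta u_n^m+V_ng_n(u_n)$ with datum $u_{0,n}$. The sequence $u_n$ increases to a function $u$ with values in $[0,\infty]$, which depends monotonically on $V$ and $u_0$. By comparison, every bounded non-negative weak solution of \eqref{eq1} lies above $u$. The \emph{life span} is the time of complete blow-up,
$$
T^*=\sup\{t\geq0:\ u(\cdot,t)\not\equiv\infty\}.
$$
We will see that $u$ solves \eqref{eq1} in the sense of distributions up to time $T^*$. We call $u$ \emph{global} if $T^*=\infty$.

For a ball $B=B(x,r)$ we write $kB=B(x,kr)$. We denote by $\av{h}{B}$ the mean of $h$ over $B$, and by $G_B$ the Green operator of $-\Delta$ in $B$ with zero boundary values. Set
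$$
a(B)=\av{u_0}{B},\qquad \tau(B)=r^2a(B)^{1-m},\qquad \kappa(B)=\sup_BG_BV.
$$
These numbers are also written $a(x,r)$, $\tau(x,r)$ and $\kappa(x,r)$. With the conventions $0\cdot\infty=0/0=0$, we define for $0<T\leq\infty$
\begin{align*}
K_1(T)&=\sup\big\{a(B)^{\delta}\kappa(B):\ \tau(B)\leq T\big\},\\
K_2(T)&=\sup_{B=B(x,r)}\ \frac{1}{\int_{2B}u_0}\int_B\int_0^rV(y)\,a(y,\rho)^{1+\delta}\,\one_{\{\tau(y,\rho)\leq T\}}\,\rho\,d\rho\,dy,
\end{align*}
and $K(T)=K_1(T)+K_2(T)$. Here $\tau(B)$ is the time that diffusion needs to spread the mass contained in $B$. The quantity $K_1$ detects a blow-up triggered inside a single ball. The quantity $K_2$ compares the mass produced by the reaction at all scales with the initial mass. It is a testing condition of the type introduced by Sawyer \cite{Sa}.

For $m>1$ we also set, with $\sup\emptyset=0$,
\begin{gather*}
T_0=\liminf_{\rho\to\infty}\tau(0,\rho),\qquad S(k)=\sup\{T\in(0,T_0]:\ K(T)\leq k\},\\
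R(x,t)=\sup\big\{(2r'-|x-x'|)_+:\ \tau(x',r')\leq t\big\},\qquad U(x,t)=\left(\frac{R(x,t)^2}{t}\right)^{1/(m-1)}.
\end{gather*}
Up to constants, $T_0$ is the life span for the equation without reaction \cite{AC,BCP}.

\begin{theorem}[Life span and pointwise bounds]\label{th.1}
Assume \eqref{range} and $m>1$. There are constants $\Lambda,C\geq1$, depending only on $N$, $m$ and $p$, such that
\begin{equation}\label{life}
\Lambda^{-1}S(\Lambda^{-1})\leq T^*\leq\Lambda S(\Lambda).
\end{equation}
Moreover, for $x\in\real^N$ and $0<t<\Lambda^{-1}S(\Lambda^{-1})$,
\begin{equation}\label{point}
C^{-1}U(x,t/\Lambda)\leq u(x,t)\leq C\,U(x,\Lambda t).
\end{equation}
\end{theorem}

Since $K$ is linear in $V$, the two sides of \eqref{life} differ only by a constant factor in time and a constant factor in $V$. The function $U$ does not involve $V$. Thus \eqref{point} says that, on this time interval, the solution and its support are comparable to those of the equation without reaction.

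\begin{theorem}[Global existence]\label{th.2}
Assume \eqref{range} and $V\not\equiv0$. There are constants $\Lambda,C\geq1$, depending only on $N$, $m$ and $p$, with the following properties.

{\rm(a)} If $K(\infty)>\Lambda$, then $T^*<\infty$.

{\rm(b)} If $K(\infty)\leq\Lambda^{-1}$, then $u$ is global and $u\leq C\|u_0\|_\infty$.
\end{theorem}

\begin{theorem}[The Fujita problem]\label{th.3}
Assume \eqref{range} and $V\not\equiv0$. There is a datum $u_0\not\equiv0$ with a global solution if and only if
\begin{equation}\label{fujita}
\sup_{\rho\geq1}\rho^{-N\delta}\kappa(0,\rho)<\infty\qquad\hbox{and}\qquad\int_1^\infty\rho^{1-N-N\delta}\int_{B(0,\rho)}V\,dy\,d\rho<\infty.
\end{equation}
In that case, all sufficiently small multiples of any bounded, compactly supported datum have bounded global solutions. If $N\geq3$, then \eqref{fujita} is equivalent to
\begin{equation}\label{newton}
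\sup_{x\in\real^N}\int_{\real^N}\frac{V(y)}{|x-y|^{N-2}\,(1+|y|)^{N(p-m)}}\,dy<\infty.
\end{equation}
\end{theorem}

Condition \eqref{newton} is the property (H) of Brezis and Kamin \cite{BK} for the weight $(1+|y|)^{-N\delta}V$. The case $m=1$ of Theorems \ref{th.2} and \ref{th.3} is close to \cite{BP,BrC,KV}. We include it because of the first application below. We do not identify optimal constants, and we do not consider $p\leq m$ or $m<1$.

\medskip

\noindent\textbf{Applications of the main results.}

\medskip

\noindent\textbf{1. Reduction to linear diffusion.} Let $V\not\equiv0$, and let $\varepsilon^*$ be the supremum of those $\varepsilon\geq0$ for which the datum $\varepsilon u_0$ has a global solution. The number $K(\infty)$ is homogeneous of degree $\delta$ in $u_0$. By Theorem \ref{th.2}, $\varepsilon^*$ is therefore comparable to $K(\infty)^{-1/\delta}$, which depends on $m$ and $p$ only through $p-m$. Hence \emph{the blow-up thresholds of
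$$
u_t=\Delta u^m+Vu^p\qquad\hbox{and}\qquad u_t=\Delta u+Vu^{p-m+1}
$$
are comparable, uniformly in $V$ and $u_0$}. Any result stating that small multiples of a datum give global solutions of the second equation, or that no multiple does, carries over to the first.

\medskip

\noindent\textbf{2. A formula for the Fujita exponent.} For any $V\not\equiv0$, put
\begin{equation}\label{pF}
p_F(V)=m+\frac1N\limsup_{\rho\to\infty}\frac{\log\kappa(0,\rho)}{\log\rho}.
\end{equation}
If $m<p<p_F(V)$, the first condition in \eqref{fujita} fails, so all non-trivial solutions blow up. If $p>p_F(V)$, both conditions hold, by \eqref{mean} below. For a potential that is homogeneous of degree $\sigma$, with $\kappa(0,1)<\infty$, we get $p_F=m+(2+\sigma)/N$, with blow-up at $p=p_F$. No symmetry or positivity of $V$ is needed. If $V$ is locally bounded and comparable to $|x|^\sigma(\log|x|)^{-b}$ at infinity, with $\sigma>\max\{-2,-N\}$, then global solutions exist at $p=p_F$ exactly when $b>1$.

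\medskip

\noindent\textbf{3. The critical exponent need not be a blow-up exponent.} Let $N\geq3$ and $0<\gamma<1$, and let $V$ be the characteristic function of $\bigcup_{j\geq1}B(2^je_1,2^{j\gamma})$. This potential does not tend to zero at infinity, and it has no positive radial minorant. For large $\rho$, the numbers $\kappa(0,\rho)$ and $\int_{B(0,\rho)}V$ are comparable to $\rho^{2\gamma}$ and $\rho^{N\gamma}$, respectively. Hence $p_F=m+2\gamma/N$. At $p=p_F$ the integrand in \eqref{fujita} is of order $\rho^{-1-(N-2)(1-\gamma)}$, so global solutions \emph{do exist} at the critical exponent. For $p$ slightly below $p_F$ the integral still converges, although all non-trivial solutions blow up. So the means of $V$ over large centered balls cannot decide the problem.

\medskip

\noindent\textbf{Comments on the proofs and plan of the paper.} Section \ref{sec.prel} contains three local estimates. In Section \ref{sec.nec} we give each dyadic cube its own clock, which stops when the mass received by the cube becomes critical for diffusion. The masses recorded at these stopping times satisfy a superlinear inequality on the dyadic tree, in which $m$ no longer appears. The convexity argument from the Bellman function proof of the Carleson embedding theorem \cite{NT} then bounds $K_2$. In Section \ref{sec.suf} we show that the Picard iteration preserves a bound of the form \eqref{point}. There it is essential that $U$ vanishes continuously at the edge of its support. Section \ref{sec.glob} deals with global solutions. We assume $m>1$ until Section \ref{sec.m1}, which treats $m=1$.

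\section{Local estimates}\label{sec.prel}

Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $N$, $m$ and $p$. If $B'\subset B$ have radii $r'$ and $r$, then $kB'\subset kB$ for $k\geq1$, and
\begin{equation}\label{doub}
\kappa(B')\leq\kappa(B),\qquad a(B')\leq(r/r')^Na(B),\qquad\tau(B)\leq(r/r')^\lambda\tau(B').
\end{equation}
For $B=B(x,r)$ and $h\geq0$, the classical formula for the Green potential at the center gives
\begin{equation}\label{mean}
G_Bh(x)=\frac1N\int_0^r\av{h}{B(x,\rho)}\,\rho\,d\rho,\qquad\hbox{hence}\qquad r^2\av{V}{B}\leq C\kappa(2B).
\end{equation}

By a \emph{regular solution with source $f$} we mean the weak solution of $v_t=\Delta v^m+f$ in $\real^N\times(0,\infty)$, where $v(0)$ and $f$ are non-negative, bounded and supported in a fixed ball. We use the standard theory of such solutions \cite{VPME}. They belong to $C([0,\infty);L^1)$, they are locally bounded, they are continuous for $t>0$, and $\nabla v^m\in L^2_{\rm loc}$. The comparison and $L^1$-contraction principles hold, also when the source is a Lipschitz function of $v$. Each $u_n$ is a regular solution. We write
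$$
\mu_t=v(0)+\int_0^tf(\cdot,t')\,dt'
$$
for the density of the mass supplied up to time $t$. By comparison, regular solutions satisfy the inequality of Aronson and Caffarelli \cite{AC}: for $x\in\real^N$, $\rho,s>0$ and $t\geq0$,
\begin{equation}\label{AC}
\int_{B(x,\rho)}v(t)\leq C\left(\rho^{\lambda/(m-1)}s^{-1/(m-1)}+s^{N/2}v(x,t+s)^{\lambda/2}\right).
\end{equation}

The first lemma is a version of a standard estimate for supersolutions, see for instance \cite{DGV}. Its constants do not depend on $f$.

\begin{lemma}\label{lem.local}
Let $v$ be a regular solution with source $f$, let $B$ be a ball of radius $r$, and let $I$ be a compact time interval. Assume that $\av{v(t)}{2B}\leq b$ on $I$ and that $\vartheta:=|I|b^{m-1}r^{-2}\leq1$. Then, with $\gamma=1/(mN+1)$,
$$
\int_I\av{v^m}{B}\,dt\leq C\vartheta^\gamma r^2b,\qquad\int_I\av{f}{B}\,dt\leq Cb.
$$
\end{lemma}

\begin{proof}
By scaling we may take $r=b=1$, so that $|I|=\vartheta$. Let $\alpha=\min\{(m-1)/2,1/N\}$ and $\bar v=\max\{v,1\}$. Let $\zeta=\zeta_0^j$, where $\zeta_0$ is a smooth cut-off function supported in $2B$ and equal to $1$ on $\frac32B$, and where $j$ is chosen below.

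We test the equation with $\bar v^{-\alpha}\zeta^2$ and drop the term containing $f$. The primitive of $\max\{z,1\}^{-\alpha}$ is at most $z$, so the time derivative contributes at most $C$. We have $\bar v^{-\alpha}\nabla v^m=\nabla E(v)$ with $0\leq E(v)\leq C\bar v^{m-\alpha}$, and we integrate the cross term by parts. For $y=\bar v^{(m-\alpha)/2}$ this gives
$$
\iint|\nabla(\zeta y)|^2\leq C+C\iint y^2\zeta^{2-2/j}.
$$
Let $s=2/(m-\alpha)<2$ and $\ell=2+2s/N$. We have $\int_{2B}y^s\leq C$ at each time. The Gagliardo--Nirenberg inequality $\int\phi^\ell\leq C\|\nabla\phi\|_2^2(\int\phi^s)^{2/N}$ then yields
$$
\iint(\zeta y)^\ell\leq C+C\iint y^2\zeta^{2-2/j}.
$$
Write $2=\nu\ell+(1-\nu)s$ with $\nu\in(0,1)$, and choose $j$ so that $2-2/j\geq\nu\ell$. Then
$$
y^2\zeta^{2-2/j}\leq\varepsilon(\zeta y)^\ell+C_\varepsilon y^s
$$
for every $\varepsilon>0$, and therefore $\iint(\zeta y)^\ell\leq C$.

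Since $y^\ell\geq v^{m+1/N}$, H\"older's inequality gives $\int_I\int_{\frac32B}v^m\leq C\vartheta^\gamma$. The bound on $f$ follows by testing the equation with a cut-off function between $B$ and $\frac32B$.
\end{proof}

We can now justify what was said about $T^*$. If $t_0<T^*$, then $u(x,t)<\infty$ for some $x$ and some $t>t_0$. By \eqref{AC},
\begin{equation}\label{finite}
\sup_{0\leq t'\leq t_0}\int_Bu(t')<\infty\qquad\hbox{for every ball }B.
\end{equation}
Lemma \ref{lem.local}, applied to $u_n$ on short time intervals, shows that $u^m$ and $Vu^p$ are integrable on $B\times(0,t_0)$. By monotone convergence, $u$ solves \eqref{eq1} in the sense of distributions for $t<T^*$.

\begin{lemma}[Spreading]\label{lem.spread}
For each $L\geq1$ there is $C_L\geq1$, depending on $L$, $N$ and $m$, with the following property. Let $v$ be a regular solution, $B$ a ball of radius $r$, $b>0$ and $\theta=r^2b^{1-m}$. If $\av{\mu_\theta}{B}\geq b$, then
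$$
v(x,t)^{m-1}\geq Lr^2/t\qquad\hbox{for }x\in2B,\ t\geq C_L\theta.
$$
\end{lemma}

\begin{proof}
Let $0<\eta\leq1$. If $\av{v(t)}{2B}\leq\eta b$ on $[0,\theta]$, then Lemma \ref{lem.local} gives $\av{\mu_\theta}{B}\leq C\eta b$. So, for a fixed small $\eta$, there is $t'\leq\theta$ with $\av{v(t')}{2B}>\eta b$.

We apply \eqref{AC} at time $t'$, with $x\in2B$ and $\rho=4r$. For $s\geq C\theta$, the first term on the right is at most half of the left side. Hence
$$
s\,v(x,t'+s)^{m-1}\geq c\,r^2(s/\theta)^{2/\lambda},
$$
and the claim follows.
\end{proof}

The next lemma holds for $m\geq1$. It uses a convex change of the unknown, as in \cite{BrC,GrV}. The additional observation is that a subsolution which increases in time is also a subsolution for the porous medium diffusion, after a change of the time scale.

\begin{lemma}[Ignition]\label{lem.ign}
There is $L_0=L_0(N)\geq1$ with the following property. Let $B$ be a ball of radius $r$, and let $b,t_0>0$ satisfy $t_0b^{m-1}\geq L_0r^2$. Assume that $u_n\geq b$ on $B\times[t_0,2t_0]$ for all large $n$, and that $2t_0<T^*$. Then $b^\delta\kappa(B)\leq2m/\delta$.
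\end{lemma}

\begin{proof}
Let $e^{s\Delta_B}$ be the Dirichlet heat semigroup in $B$. Choose $L_0$ so that its norm on $L^\infty(B)$ is at most $1/2$ for $s\geq L_0r^2$. Set $z_*=(m/\delta)b^{-\delta}$. If the conclusion fails, then $\sup G_BV_j>2z_*$ for some $j$. The continuous function
$$
Z(\cdot,s)=\int_0^se^{s'\Delta_B}V_j\,ds'=G_BV_j-e^{s\Delta_B}G_BV_j
$$
satisfies $Z_s=\Delta Z+V_j$ and $Z_s\geq0$, and it vanishes on the parabolic boundary. Moreover, $\sup Z(\cdot,s)>z_*$ for $s\geq L_0r^2$.

Let $\phi_n$ solve $\phi_n'=g_n(\phi_n^{1/m})$ with $\phi_n(0)=b^m$. These functions are increasing and convex. They tend to $\infty$ on $[z_*,\infty)$ as $n\to\infty$, because $z_*$ is the blow-up time of $\phi'=\phi^{p/m}$, $\phi(0)=b^m$. Define
$$
w(x,t)=\phi_n\big(Z(x,mb^{m-1}(t-t_0))\big)^{1/m}\geq b.
$$
For $n\geq j$,
$$
w_t=(b/w)^{m-1}\phi_n'(Z)Z_s\leq\phi_n'(Z)(\Delta Z+V_j)\leq\Delta w^m+V_ng_n(w).
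$$
Also, $w=b$ on the parabolic boundary of $B\times(t_0,2t_0)$. Hence $u_n\geq w$ for large $n$. It follows that $u(\cdot,2t_0)=\infty$ on a non-empty open set, which contradicts \eqref{finite}.
\end{proof}

\section{Proof of Theorem \ref{th.1}: the necessary condition}\label{sec.nec}

\begin{proposition}\label{prop.nec}
There is $\Lambda_1=\Lambda_1(N,m,p)$ such that $T^*>\Lambda_1T$ implies $K(T)\leq\Lambda_1$.
\end{proposition}

\begin{proof}
In this proof $\mu_t=u_0+\int_0^tVu^p\,dt'$. We assume that $T^*/T$ is so large that all the times used below are smaller than $T^*$.

\medskip

\noindent\textbf{Step 1. Balls with critical mass.} Let $C_1$ be the constant of Lemma \ref{lem.spread} for $L=8L_0$. Let $B$ have radius $r$, and let $b>0$ and $\theta=r^2b^{1-m}$. Suppose that $\av{\mu_\theta}{B}>b$ and $2C_1\theta<T^*$. We claim that
\begin{equation}\label{active}
u\geq cb\quad\hbox{on }2B\times[C_1\theta,2C_1\theta],\qquad b^\delta\kappa(2B)\leq C.
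\end{equation}
By monotone convergence, Lemma \ref{lem.spread} applies to $u_n$ for large $n$. It gives $u_n\geq b_1$ on this cylinder, where $b_1^{m-1}=4L_0r^2/(C_1\theta)$. Thus $b_1$ is a fixed multiple of $b$, and $C_1\theta b_1^{m-1}=L_0(2r)^2$. Lemma \ref{lem.ign} in $2B$ completes the proof of \eqref{active}.

Taking $b=a(B)/2$ for the balls with $\tau(B)\leq T$, we obtain $K_1(T)\leq C$.

\medskip

\noindent\textbf{Step 2. Stopping times.} Fix a dyadic grid $\mathcal D$, and let $\ell_Q$ denote the side of a cube $Q\in\mathcal D$. Define
$$
t_Q=\inf\big\{t>0:\ \av{\mu_t}{Q}\geq(\ell_Q^2/t)^{1/(m-1)}\big\},\qquad\mathcal G=\{Q\in\mathcal D:\ t_Q\leq C_2T\},
$$
where $C_2=C_2(N,m)$ is fixed in Step 5. For $t<T^*$, the mean $\av{\mu_t}{Q}$ is finite and continuous in $t$. So, for $Q\in\mathcal G$, we have $t_Q>0$ and
$$
a_Q:=\av{\mu_{t_Q}}{Q}=(\ell_Q^2/t_Q)^{1/(m-1)}.
$$
We apply Step 1 to the ball $B$ of radius $\sqrt N\ell_Q$ concentric with $Q$, taking $b=|Q|a_Q/(2|B|)$. Then $\theta$ is a fixed multiple of $t_Q$, and $\theta\geq t_Q$. From \eqref{active} and \eqref{mean} we obtain a constant $C_3\geq1$ such that
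\begin{equation}\label{window}
u\geq ca_Q\qquad\hbox{on }Q\times[C_3t_Q,2C_3t_Q],
\end{equation}
and
\begin{equation}\label{eQ}
e_Q:=t_Qa_Q^p\int_QV=\ell_Q^2a_Q^{1+\delta}\int_QV\leq C|Q|a_Q.
\end{equation}

\medskip

\noindent\textbf{Step 3. An inequality on the dyadic tree.} We prove that
\begin{equation}\label{tree}
\int_Qu_0+\sum_{P\in\mathcal G,\ P\subset Q}e_P\leq C|Q|a_Q\qquad\hbox{for }Q\in\mathcal G.
\end{equation}
The first term is at most $|Q|a_Q$. We call a cube $P$ in the sum \emph{early} if $2C_3t_P\leq t_Q$, and \emph{late} otherwise.

Fix $(y,t)$, and consider the early cubes $P\ni y$ with $t\in[C_3t_P,2C_3t_P]$. They have distinct dyadic sides, and $a_P$ is comparable to $(\ell_P^2/t)^{1/(m-1)}$. Hence the sum of their $a_P^p$ is at most $C$ times its largest term. By \eqref{window}, it is at most $Cu(y,t)^p$. We multiply by $V(y)$ and integrate over $Q\times(0,t_Q)$, which gives
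$$
\sum_{P\ \rm early}e_P\leq C\int_0^{t_Q}\int_QVu^p\leq C|Q|a_Q.
$$

A late cube satisfies $a_P=(\ell_P^2/t_P)^{1/(m-1)}\leq Ca_Q$. Summing over generations and using \eqref{eQ}, we get
$$
\sum_{P\ \rm late}e_P\leq Ca_Q^{1+\delta}\sum_{k\geq0}4^{-k}\ell_Q^2\int_QV\leq Ce_Q\leq C|Q|a_Q.
$$
This proves \eqref{tree}.

\medskip

\noindent\textbf{Step 4. Convexity.} We prove that
\begin{equation}\label{carl}
\sum_{Q\in\mathcal G}\ell_Q^2\,\av{u_0}{Q}^{1+\delta}\int_QV\leq C\int_{\real^N}u_0.
\end{equation}
We may assume that $u_0\in L^1(\real^N)$. Let $\mathcal F\subset\mathcal G$ be a finite family of cubes on which $u_0\not\equiv0$. For every $Q\in\mathcal D$, put
$$
\nu_Q=\int_Qu_0,\qquad M_Q=\nu_Q+\sum_{P\in\mathcal F,\ P\subset Q}e_P,\qquad\Theta_Q=\nu_Q^{1+\delta}M_Q^{-\delta},
$$
with $\Theta_Q=0$ if $\nu_Q=0$. Then $0\leq\Theta_Q\leq\nu_Q$.

Let $Q_i$ be the children of $Q$. The numbers $\nu_{Q_i}$ add up to $\nu_Q$. The numbers $M_{Q_i}$ add up to $M_Q-e_Q$ if $Q\in\mathcal F$, and to $M_Q$ otherwise. For $Q\notin\mathcal F$, H\"older's inequality gives $\sum_i\Theta_{Q_i}\geq\Theta_Q$. For $Q\in\mathcal F$, it gives
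\begin{align*}
\sum_i\Theta_{Q_i}\geq\nu_Q^{1+\delta}(M_Q-e_Q)^{-\delta}&\geq\Theta_Q+\delta\,e_Q\,(\nu_Q/M_Q)^{1+\delta}\\
&\geq\Theta_Q+c\,\ell_Q^2\,\av{u_0}{Q}^{1+\delta}\int_QV.
\end{align*}
Here we used the convexity of $z^{-\delta}$, and then the bound $M_Q\leq C|Q|a_Q$ from \eqref{tree}.

We add these inequalities over all cubes of $\mathcal D$ whose side lies between the smallest and the largest side in $\mathcal F$. The sum telescopes, and in each generation $\sum\Theta_Q\leq\int u_0$. Since $\mathcal F$ is arbitrary, \eqref{carl} follows.

\medskip

\noindent\textbf{Step 5. From cubes to balls.} There are finitely many dyadic grids such that every ball $B(y,\rho)$ lies in a cube $Q$ of one of them, with $\rho\leq\ell_Q\leq C\rho$; see for instance \cite{HP}. For this cube, $\av{u_0}{Q}\geq c\,a(y,\rho)$. Hence
$$
t_Q\leq\ell_Q^2\av{u_0}{Q}^{1-m}\leq C_2\tau(y,\rho),
$$
which fixes $C_2$. Consequently,
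$$
a(y,\rho)^{1+\delta}\one_{\{\tau(y,\rho)\leq T\}}\leq C\sum_{\mathcal D}\sum_{Q\in\mathcal G}\av{u_0}{Q}^{1+\delta}\,\one_Q(y)\,\one_{\{\rho\leq\ell_Q\}}.
$$
Integrating and using \eqref{carl}, we obtain
$$
\int_{\real^N}\int_0^\infty V(y)\,a(y,\rho)^{1+\delta}\one_{\{\tau(y,\rho)\leq T\}}\,\rho\,d\rho\,dy\leq C\int_{\real^N}u_0.
$$

Given a ball $B$ of radius $r$, we apply this inequality to the datum $u_0\one_{2B}$, whose life span is at least $T^*$. This change of datum does not affect $a(y,\rho)$ for $y\in B$ and $\rho<r$. Hence $K_2(T)\leq C$.
\end{proof}

\section{Proof of Theorem \ref{th.1}: the sufficient condition}\label{sec.suf}

The function $R$ is non-decreasing in $t$, and $R(y,t)\leq R(x,t)+|x-y|$. By its definition,
\begin{equation}\label{outside}
r>R(x,t)\ \hbox{ and }\ B(x,r)\subset2B'\qquad\Longrightarrow\qquad\tau(B')>t.
\end{equation}
We first estimate the mass produced by the reaction when $u$ is replaced by a function slightly larger than $U$.

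\begin{lemma}\label{lem.source}
Let $r>R(x,t)$, $B=B(x,r)$ and $b=(r^2/t)^{1/(m-1)}$. Define
$$
W(y,s)=\left(\frac{R(y,\min\{2s,t\})^2}{s}\right)^{1/(m-1)}.
$$
Then
$$
\int_0^{2t}\av{VW(\cdot,s)^p}{B}\,ds\leq CK(Ct)\,b.
$$
\end{lemma}

\begin{proof}
Write $W=\max\{W_1,W_2\}$. For $W_1$ the supremum defining $R$ is restricted to balls $B'$ of radius $r'\leq r$, and for $W_2$ to balls of radius $r'>r$. At a point $y$, only the balls with $y\in2B'$ contribute.

\medskip

\noindent\textbf{Small balls.} Let $y\in B\cap2B'$, $r'\leq r$ and $\tau(B')\leq2s$. For $\rho\in(3r',6r')$ we have $B'\subset B(y,\rho)$. So $\tau(y,\rho)\leq C_4s$ by \eqref{doub}, with $C_4=2\cdot6^\lambda$. Therefore
$$
W_1(y,s)^p\leq C\int_0^{6r}\left(\frac{\rho^2}{s}\right)^{p/(m-1)}\one_{\{\tau(y,\rho)\leq C_4s\}}\,\frac{d\rho}{\rho}.
$$
Since $p>m-1$ and $\tau(y,\rho)\,a(y,\rho)^p=\rho^2a(y,\rho)^{1+\delta}$, integration in $s$ gives
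$$
\int_0^{2t}W_1(y,s)^p\,ds\leq C\int_0^{6r}a(y,\rho)^{1+\delta}\one_{\{\tau(y,\rho)\leq2C_4t\}}\,\rho\,d\rho.
$$
We multiply by $V$, integrate over $B$, and use the definition of $K_2$ with the ball $6B$. The contribution of $W_1$ is thus at most $CK_2(2C_4t)\,a(12B)$. By \eqref{outside} we have $\tau(12B)>t$, so $a(12B)\leq Cb$.

\medskip

\noindent\textbf{Large balls.} Suppose that $r'>r$, that $2B'$ meets $B$, and that $\tau(B')\leq t$. If there is no such ball, then $W_2=0$ in $B$. Any such ball satisfies $B\subset4B'$. Hence $\tau(2B')>t$ by \eqref{outside}, and so $\tau(B')>2^{-\lambda}t$.

It follows that $W_2(\cdot,s)=0$ in $B$ for $s\leq2^{-\lambda-1}t$. Since $R(\cdot,t)\leq2r$ in $B$, we conclude that $W_2\leq Cb$ in $B\times(0,2t)$.

Furthermore, $b\leq a(B')\leq Ca(8B')$ and $2B\subset8B'$. Therefore $b^\delta\kappa(2B)\leq CK_1(8^\lambda t)$. By \eqref{mean}, the contribution of $W_2$ is at most
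$$
Ctb^p\av{V}{B}=Cb^{1+\delta}r^2\av{V}{B}\leq CK_1(8^\lambda t)\,b.\qedhere
$$
\end{proof}

The next lemma is a pointwise estimate for a given source. Its first step follows the method of \cite{BCP}, and its second step uses the homogeneity argument of \cite{BC}.

\begin{lemma}\label{lem.point}
There are $\eta,C_5>0$, depending only on $N$ and $m$, with the following property. Let $B=B(x,r)$, $t>0$ and $b=(r^2/t)^{1/(m-1)}$. Let $v$ be a regular solution whose source equals a function $\bar f(y)$, independent of time, at all times after $t/2$. Assume that
$$
\av{\mu_{2t}}{B(x,\rho)}\leq\eta\,(\rho^2/t)^{1/(m-1)}\quad\hbox{for all }\rho\geq r,\qquad G_B\bar f(x)\leq b^m.
$$
Then $v(x,t)\leq C_5b$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Integral bounds.} The function
$$
\omega(s)=\sup_{\rho\geq r}(t/\rho^2)^{1/(m-1)}\av{v(s)}{B(x,\rho)}
$$
is continuous, because $v\in C([0,\infty);L^1)$, and $\omega(0)\leq\eta$. Suppose that $\omega\leq\varepsilon$ on $[0,s]$, where $s\leq2t$ and $8\varepsilon^{m-1}\leq1$. For $\rho\geq r$, Lemma \ref{lem.local} in $B(x,2\rho)$ gives
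\begin{equation}\label{intbound}
\int_0^s\av{v^m}{B(x,2\rho)}\,dt'\leq C\varepsilon^{1+\gamma(m-1)}\rho^2(\rho^2/t)^{1/(m-1)}.
\end{equation}
We test the equation with a cut-off function between $B(x,\rho)$ and $B(x,2\rho)$, and find
$$
\omega(s)\leq C\eta+C\varepsilon^{1+\gamma(m-1)}.
$$
We fix $\varepsilon$, and then $\eta<\varepsilon$, so that the right side is at most $\varepsilon/2$. By continuity, $\omega\leq\varepsilon$ on $[0,2t]$. Then \eqref{intbound} with $\rho=r$ yields
\begin{equation}\label{intbound2}
\int_0^{2t}\av{v^m}{B}\,dt'\leq Ctb^m.
\end{equation}

\noindent\textbf{Step 2. An elliptic inequality.} For $k>1$, the function $kv(y,t/2+k^{m-1}s)$ has source $k^m\bar f\geq\bar f$. By comparison, it lies above $v(y,t/2+s)$. Thus $s^{1/(m-1)}v(y,t/2+s)$ is non-decreasing in $s$.

Let $w=v(\cdot,t)^m$, which is continuous. The monotonicity and \eqref{intbound2} give $\av{w}{B}\leq Cb^m$. Integrating the equation over $(t,t+h)$, dividing by $h$ and letting $h\downarrow0$, we also obtain
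$$
-\Delta w\leq\bar f+\frac{2}{(m-1)t}\,w^{1/m}\qquad\hbox{in the sense of distributions}.
$$

Choose $\rho\in(r/2,r)$ so that the mean of $w$ over the boundary of $D=B(x,\rho)$ is at most $Cb^m$. Let $H$ be the harmonic function in $D$ with the boundary values of $w$, and set
$$
\Phi=H+G_D\Big[\bar f+\frac{2}{(m-1)t}\,w^{1/m}\Big].
$$
Then $\Phi$ is bounded and superharmonic, and $w\leq\Phi$ in $D$. The function $\Phi^{1/m}$ is superharmonic as well. So \eqref{mean} gives $G_D[w^{1/m}](x)\leq r^2\Phi(x)^{1/m}$. Since $r^2/t=b^{m-1}$, we arrive at
$$
\Phi(x)\leq Cb^m+Cb^{m-1}\Phi(x)^{1/m}.
$$
As $m>1$, this implies $w(x)\leq\Phi(x)\leq Cb^m$.
\end{proof}

\begin{proposition}\label{prop.suf}
There are constants $A$, $\Lambda_0$ and $\Lambda_2$, depending only on $N$, $m$ and $p$, such that $K(\Lambda_2T)\leq1/\Lambda_2$ implies
$$
u(x,t)\leq A\,U(x,\Lambda_0t)\qquad\hbox{for }x\in\real^N,\ 0<t\leq T.
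$$
\end{proposition}

\begin{proof}
Choose $\Lambda_0\geq1$ with $\Lambda_0^{-1/(m-1)}\leq\eta/2$, and put $A=C_5(4\Lambda_0)^{1/(m-1)}$. From now on, $C$ may depend on these two numbers.

Fix $n$. Let $v_0=0$, and let $v_{k+1}$ be the regular solution with datum $u_{0,n}$ and source $V_ng_n(v_k)$. Since $g_n$ is Lipschitz, the $L^1$-contraction shows that $v_k\to u_n$ in $C([0,T];L^1)$. The function $u_n(\cdot,t)$ is continuous, and $U(\cdot,t)$ is either continuous or identically infinite. So it suffices to prove, by induction on $k$, that $v_k(\cdot,t)\leq AU(\cdot,\Lambda_0t)$ for $0<t\leq T$.

Assume this bound for $v_k$. Fix $(x,t)$ with $t\leq T$ and $R:=R(x,\Lambda_0t)<\infty$. Take $r=2R$ if $R>0$, and any small $r>0$ if $R=0$. Let $B=B(x,r)$ and $b=(r^2/t)^{1/(m-1)}$.

Let $v$ be the regular solution with datum $u_{0,n}$ whose source $f$ equals $V_ng_n(v_k)$ up to time $t/2$, and afterwards equals
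$$
\bar f(y)=V_n(y)\sup_{t/2\leq s\leq t}g_n(v_k(y,s)).
$$
Then $v_{k+1}(x,t)\leq v(x,t)$. We check the two hypotheses of Lemma \ref{lem.point}.

\medskip

\noindent\textbf{The mass.} Let $W$ be the function of Lemma \ref{lem.source}, with $\Lambda_0t$ in place of $t$. The induction hypothesis gives $f(y,s)\leq CV(y)W(y,\Lambda_0s)^p$ for $0<s<2t$. For $\rho\geq r$ we have $\rho>R$. Hence \eqref{outside} and Lemma \ref{lem.source} give
$$
\av{\mu_{2t}}{B(x,\rho)}\leq\big(1+CK(CT)\big)\left(\frac{\rho^2}{\Lambda_0t}\right)^{1/(m-1)}\leq\eta\left(\frac{\rho^2}{t}\right)^{1/(m-1)},
$$
provided that $\Lambda_2$ is large.

\medskip

\noindent\textbf{The Green potential.} In $B$ we have $R(\cdot,\Lambda_0t)\leq2r$, so $\bar f\leq Cb^pV_n$. Therefore
$$
G_B\bar f(x)\leq Cb^m\cdot b^\delta G_BV_n(x).
$$
Suppose that $R>0$. Then there is a ball $B'$ with $\tau(B')\leq\Lambda_0t$ and $B(x,r/4)\subset2B'$. Its radius is at least $r/8$, so $b\leq Ca(B')\leq Ca(8B')$. Also, $B\subset8B'$. Hence $b^\delta\kappa(B)\leq CK_1(8^\lambda\Lambda_0T)$, and $G_B\bar f(x)\leq b^m$ if $\Lambda_2$ is large.

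If $R=0$, then $b^\delta G_BV_n(x)\leq nr^2b^\delta$. So the same inequality holds for all sufficiently small $r$.

\medskip

Lemma \ref{lem.point} now gives $v_{k+1}(x,t)\leq C_5b$. If $R>0$, the right side equals $AU(x,\Lambda_0t)$. If $R=0$, we let $r\to0$ and obtain $v_{k+1}(x,t)=0$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}]
Let $\Lambda\geq\max\{\Lambda_1,\Lambda_2,3^\lambda\Lambda_0\}$ be large. Let $B'$ have radius $r'$, with $\tau(B')\leq t/\Lambda$. Lemma \ref{lem.spread}, applied to $u_n$ with $L=1$ and $b=a(B')/2$, gives $u(\cdot,t)^{m-1}\geq r'^2/t$ in $2B'$. This proves the lower bound in \eqref{point}, for all $t>0$.

Let $\Lambda T<T^*$. Then $K(T)\leq\Lambda$ by Proposition \ref{prop.nec}. The lower bound just proved shows that $R(x,T)<\infty$ for some $x$. Hence $\tau(0,\rho)>T$ for large $\rho$, so that $T\leq T_0$. Thus $T\leq S(\Lambda)$, which is the upper bound in \eqref{life}.

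Now let $\Lambda t<S(\Lambda^{-1})$. Then $K(\Lambda_2t)\leq1/\Lambda_2$, and Proposition \ref{prop.suf} gives
$$
u(x,t)\leq AU(x,\Lambda_0t)\leq CU(x,\Lambda t).
$$
If $0\in2B'$ and $\tau(B')\leq\Lambda_0t$, then $B'\subset B(0,3r')$, and so $\tau(0,3r')\leq\Lambda t<T_0$. The radii of such balls are therefore bounded. Hence $U(0,\Lambda_0t)<\infty$ and $u(0,t)<\infty$. This gives $T^*\geq t$, which is the lower bound in \eqref{life}.
\end{proof}

\section{Global solutions. Proof of Theorems \ref{th.2} and \ref{th.3}}\label{sec.glob}

\begin{proof}[Proof of Theorem \ref{th.2} for $m>1$]
By monotone convergence, $K(T)$ increases to $K(\infty)$ as $T\to\infty$. So part (a) follows from Proposition \ref{prop.nec}.

Let $K(\infty)\leq\Lambda^{-1}$. Since $V\not\equiv0$, the numbers $\kappa(0,\rho)$ are bounded away from zero for large $\rho$. The bound on $K_1$ then shows that $a(0,\rho)$ is bounded for large $\rho$. Hence $T_0=\infty$ and $S(\Lambda^{-1})=\infty$, so $u$ is global by Theorem \ref{th.1}.

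Finally, $\tau(x',r')\leq t$ implies $r'^2/t\leq\|u_0\|_\infty^{m-1}$. So $U\leq C\|u_0\|_\infty$, and \eqref{point} completes the proof.
\end{proof}

The following argument uses only Theorem \ref{th.2}, so it covers $m=1$ as well. Its constants may depend on $V$ and on the datum.

\begin{proof}[Proof of Theorem \ref{th.3}]
\textbf{Step 1. Necessity.} Let $u_0\not\equiv0$ have a global solution. Decreasing $u_0$, we may assume that it is integrable and supported in a ball $B(0,\rho_0)$. By Theorem \ref{th.2}, $K(\infty)<\infty$. Moreover,
$$
a(y,\rho)\geq c\rho^{-N}\qquad\hbox{for }\rho\geq2\rho_0,\ |y|<\rho/2.
$$
Hence $K_1(\infty)<\infty$ gives the first condition in \eqref{fujita}. We obtain the second one by taking $B=B(0,r)$ in the definition of $K_2(\infty)$ and letting $r\to\infty$.

\medskip

\noindent\textbf{Step 2. Sufficiency.} Assume \eqref{fujita}. By comparison, homogeneity and Theorem \ref{th.2}, it is enough to prove that $K(\infty)<\infty$ for $u_0=\one_{B(0,\rho_0)}$, where $\rho_0\geq1$.

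Let $B$ be a ball of radius $r$ with $a(B)>0$, and let $\rho=\max\{r,\rho_0\}$. Then $B\subset B(0,3\rho)$ and $a(B)\leq C\rho^{-N}$. So the first condition in \eqref{fujita} bounds $K_1(\infty)$.

We turn to $K_2$. Fix a ball $B$ of radius $r$, and let $y\in B$ and $\rho<r$, so that $B(y,\rho)\subset2B$. For $\rho\leq\rho_0$ we use $a(y,\rho)^{1+\delta}\leq a(y,\rho)$. By Fubini's theorem and \eqref{mean}, these values of $\rho$ contribute at most
$$
\int_{2B}u_0(z)\int_0^{\rho_0}\av{V}{B(z,\rho)}\,\rho\,d\rho\,dz\leq N\kappa(0,2\rho_0)\int_{2B}u_0.
$$
For $\rho>\rho_0$ we have
$$
a(y,\rho)^{1+\delta}\leq C\rho^{-N-N\delta}\one_{\{|y|<2\rho\}}\int_{2B}u_0.
$$
By the second condition in \eqref{fujita}, these values of $\rho$ contribute at most $C\int_{2B}u_0$. Hence $K_2(\infty)<\infty$.

\medskip

\noindent\textbf{Step 3. The case $N\geq3$.} Put $\widetilde V=(1+|y|)^{-N\delta}V$. By Fubini's theorem, the second condition in \eqref{fujita} is equivalent to
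\begin{equation}\label{tail}
\int_{\real^N}(1+|y|)^{2-N}\,\widetilde V(y)\,dy<\infty.
\end{equation}
Condition \eqref{newton} at $x=0$ implies \eqref{tail}. It also implies $\kappa(0,\rho)\leq C\rho^{N\delta}$ for $\rho\geq1$, because the Green function of a ball lies below the Newtonian kernel.

Conversely, assume \eqref{fujita}. Fix $x$ and put $\rho=1+|x|$. If $|x-y|\geq\rho/2$, then $1+|y|\leq3|x-y|$. So \eqref{tail} bounds this part of the integral in \eqref{newton}, uniformly in $x$. If $|x-y|<\rho/2$, then $1+|y|\geq\rho/2$. So the remaining part is at most
$$
C\rho^{-N\delta}G_{B(x,\rho)}V(x)\leq C\rho^{-N\delta}\kappa(0,2\rho)\leq C.\qedhere
$$
\end{proof}

\section{The case $m=1$}\label{sec.m1}

It remains to prove Theorem \ref{th.2} for linear diffusion, where $p=1+\delta$ and $\tau(B)=r^2$. We write $K=K(\infty)$ and denote the heat kernel by $\Gamma$.

\medskip

\noindent\textbf{Part (a).} Assume that $T^*=\infty$. Duhamel's formula and the positivity of $\Gamma$ give \eqref{finite} and the local integrability of $\mu_t$. We follow the proof of Proposition \ref{prop.nec}.

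In Step 1 we take $\theta=r^2$ and $C_1=4L_0$. If $\av{\mu_\theta}{B}>b$, then Duhamel's formula gives $u_n\geq cb$ on $2B\times[C_1\theta,2C_1\theta]$ for large $n$. So \eqref{active} follows from Lemma \ref{lem.ign}.

In Step 2 we set $t_Q=\ell_Q^2$ and $a_Q=\av{\mu_{t_Q}}{Q}$, and we let $\mathcal G$ consist of the cubes with $a_Q>0$. Then \eqref{window} and \eqref{eQ} hold as before.

In Step 3, the time intervals of different generations are disjoint, so the estimate for early cubes is immediate. A late cube satisfies $\ell_P\geq c\ell_Q$ and $t_P\leq t_Q$, so again $a_P\leq Ca_Q$.

Steps 4 and 5 apply with no restriction on $\tau$. We conclude that $K\leq C$.

\medskip

\noindent\textbf{Part (b).} We now set
$$
U(x,t)=\sup_{\rho\geq\sqrt t}a(x,\rho)\leq\|u_0\|_\infty.
$$
This function is finite, because $V\not\equiv0$ and $K_1(\infty)<\infty$. By \eqref{doub},
\begin{equation}\label{lin1}
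U(x,r^2)^\delta\kappa(x,2r)\leq CK.
\end{equation}
For $y\in B(x,r)$ and $s\leq r^2$, we separate the radii below and above $r$ in the definition of $U(y,s)$. This gives
$$
U(y,s)^p\leq C\int_{\sqrt s}^{2r}a(y,\rho)^p\,\frac{d\rho}{\rho}+CU(x,r^2)^p.
$$
We integrate, using the definition of $K_2$ for the first term, and \eqref{mean} and \eqref{lin1} for the second. We obtain
\begin{equation}\label{lin2}
\int_0^{r^2}\av{VU(\cdot,s)^p}{B(x,r)}\,ds\leq CK\,U(x,r^2).
\end{equation}

Fix $(x,t)$, and let $B_k=B(x,2^k\sqrt t)$. For $0\leq s<t$ and $(y,s)\notin B_0\times(t/2,t)$,
$$
\Gamma(x-y,t-s)\leq C\sum_{k\geq0}2^{-k}|B_k|^{-1}\one_{B_k}(y).
$$
In particular, $e^{t\Delta}u_0\leq C_6U(\cdot,t)$. On $B_0\times(t/2,t)$ we have $U(y,s)\leq CU(x,t)$. Moreover,
$$
\int_0^t\int_{B_0}\Gamma(x-y,s)V(y)\,dy\,ds\leq CG_{B_1}V(x).
$$
Using \eqref{lin2} outside this cylinder and \eqref{lin1} inside it, we find
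$$
\int_0^t\int_{\real^N}\Gamma(x-y,t-s)V(y)U(y,s)^p\,dy\,ds\leq CK\,U(x,t).
$$
If $K$ is small, all the Picard iterates for $u_n$ therefore stay below $2C_6U$. Hence $u\leq2C_6U$, which completes the proof of Theorem \ref{th.2}.\qed

\end{document}
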